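\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Kesten's criterion decides Hjorth's question up to null sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hjorth asked whether every countable Borel equivalence relation (CBER) classifiable by an abelian Polish group is hyperfinite. Allison showed that the answer is yes for $\R^\omega$ and no for $\ell_1$.

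We show that, up to null sets, the answer for a given group is decided by its random walks. A Polish group of finite type, for instance any closed abelian subgroup of the unitary group, classifies only measure-hyperfinite CBERs if and only if no symmetric random walk on it has exponentially small probability of returning to some neighborhood of the identity. An abelian Polish group which does carry such a walk classifies every treeable CBER almost everywhere.

As an application, we find two Fr\'echet spaces, each classifying only measure-hyperfinite CBERs, whose product classifies every treeable CBER.
\end{abstract}

\maketitle

\section{Introduction}

A Polish group $G$ \textbf{classifies} an equivalence relation $E$ if $E$ Borel reduces to the orbit equivalence relation of a continuous action of $G$ on a Polish space. We write \textbf{CBER} for countable Borel equivalence relation.

Gao and Jackson \cite{GJ} proved that countable abelian groups classify only hyperfinite CBERs, and Hjorth asked whether the same holds for all abelian Polish groups. It holds for the non-Archimedean ones \cite{DG}, the locally compact ones \cite{Cotton}, and countable products of locally compact ones \cite{Allison}. It fails in general: Allison \cite{Allison} showed that $\ell_1$ classifies every treeable CBER, and Frisch and Shinko \cite{FS} have announced that every CBER is classifiable by an abelian Polish group. The answer therefore depends on the group, and one would like to know how.

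\begin{question}\label{q:main}
Which Polish groups, and in particular which abelian ones, classify only hyperfinite CBERs?
\end{question}

For countable groups this is Weiss's problem, which is open. It is solved if null sets are ignored. Call a CBER \textbf{measure-hyperfinite} if, for every Borel probability measure, it is hyperfinite on a conull Borel set. By Ornstein--Weiss \cite{OW}, the countable groups which classify only measure-hyperfinite CBERs are the amenable ones.

For Polish groups amenability cannot be the answer, since every abelian group is amenable. We show that one of its classical reformulations is.

\begin{definition}
A Polish group $G$ has the \textbf{Kesten property} if
\[ \limsup_{n\to\infty}\ \mu^{*2n}(V)^{1/2n}=1 \]
for every symmetric Borel probability measure $\mu$ on $G$ and every neighborhood $V$ of the identity.
\end{definition}

For countable groups this is amenability, by Kesten's theorem \cite{Kesten}. Our main result concerns the Polish groups of \textbf{finite type} in the sense of Popa \cite{Popa}. They include all countable groups and all closed abelian subgroups of the unitary group $U(\ell_2)$. In particular they include $\ell_1$ and all the groups for which a positive answer was quoted above.

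\begin{theorem}\label{thm:kesten}
A Polish group of finite type classifies only measure-hyperfinite CBERs if and only if it has the Kesten property.
\end{theorem}

For an abelian group, failure of the Kesten property gives much more than one counterexample. Say that $G$ classifies $E$ \textbf{almost everywhere} if, for every Borel probability measure, it classifies the restriction of $E$ to a conull Borel set.

\begin{theorem}\label{thm:treeable}
An abelian Polish group without the Kesten property classifies every treeable CBER almost everywhere.
\end{theorem}

\begin{corollary}
Let $G$ be a closed abelian subgroup of $U(\ell_2)$. Either every CBER classifiable by $G$ is measure-hyperfinite, or $G$ classifies every treeable CBER almost everywhere. The first case holds exactly when $G$ has the Kesten property.
\end{corollary}

On the way we prove, with no hypothesis on the group, that treeable examples like those of \cite{Allison} always suffice.

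\begin{theorem}\label{thm:free}
A Polish group which classifies some CBER that is not measure-hyperfinite also classifies the orbit equivalence relation of a free Borel action of $F_2$ with an invariant probability measure.
\end{theorem}

The Kesten property can be checked in practice. For a nondecreasing sequence $\alpha=(\alpha_i)_{i\ge1}$ of nonnegative reals, consider the Fr\'echet space
\[ \Lambda_\alpha=\Big\{x \ \Big|\ \sum_i e^{2k\alpha_i}x_i^2<\infty \text{ for every } k\in\omega\Big\}. \]

\begin{theorem}\label{thm:power}
If $\alpha_i/\log i\to0$, then $\Lambda_\alpha$ classifies every treeable CBER. Otherwise it classifies only measure-hyperfinite CBERs.
\end{theorem}

This shows that the positive result of \cite{Allison} on products does not extend beyond locally compact factors, even when there are only two of them.

\begin{corollary}\label{cor:product}
There are separable Fr\'echet spaces $G_0$ and $G_1$, each of which classifies only measure-hyperfinite CBERs, such that $G_0\times G_1$ classifies every treeable CBER.
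\end{corollary}

We do not remove the null sets from Theorem \ref{thm:kesten}. Doing so would solve Weiss's problem.

Theorem \ref{thm:free} is proved in Section \ref{sec:walks}, Theorems \ref{thm:kesten} and \ref{thm:treeable} in Section \ref{sec:kesten}, and Theorem \ref{thm:power} in Section \ref{sec:sequence}. The last section contains an example and some questions.

\subsection{Earlier work}
The reduction in Lemma \ref{lem:proper}, and the idea of labeling the edges of a tree one scale at a time, are Allison's \cite{Allison}. Lemma \ref{lem:lacunary} is a form of the lacunarity of countable sections \cite{Kechris92,Grebik}, and the isoperimetric argument in Lemma \ref{lem:gap} is Kaimanovich's \cite{Kai}. For countable groups, Theorem \ref{thm:free} is a weak form of the Gaboriau--Lyons theorem \cite{GL}.

Lemma \ref{lem:compare} combines Ball's spectral treatment of reversible chains \cite{Ball} with Jensen's trace inequality \cite{BrownKosaki}. Imitating independent labels by a random function of a Borel coloring is in the spirit of \cite{AW}. Topological versions of Kesten's theorem were considered in \cite{CJS}. It is essential here to allow all Borel measures, since a countably supported measure on an abelian group lives on a countable amenable subgroup.

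\section{Preliminaries}

We refer to \cite{Kechris95} for descriptive set theory and to \cite{JKL,KM} for CBERs. Neighborhoods of the identity are taken to be open and symmetric. Groups are written multiplicatively unless they are assumed abelian.

Hyperfiniteness passes from a Borel set to its saturation, and to countable unions of invariant Borel sets. Modulo the null sets of a given measure, it also passes to increasing unions of CBERs. A CBER which is not measure-hyperfinite fails to be hyperfinite modulo the null sets of some quasi-invariant probability measure. Besides these standard facts we use the following.

\begin{fact}[see \cite{JKL}]\label{fact:jkl}
Every treeable CBER Borel reduces to the orbit equivalence relation of a free Borel action of $F_2$. If such an action has an invariant probability measure, then its orbit equivalence relation is not hyperfinite on any conull Borel set.
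\end{fact}

\subsection{Groups of finite type}
A \textbf{character} of a Polish group $G$ is a continuous, positive definite, conjugation-invariant function $\chi$ with $\chi(1)=1$. Products of characters are characters.

We say that $G$ is of \textbf{finite type} if it has a character $\chi:G\to[0,1]$ such that the sets $\{\chi>1-\epsilon\}$ form a neighborhood basis at the identity. Equivalently, $G$ embeds as a closed subgroup of the unitary group of a finite von Neumann algebra with separable predual; see \cite{AM}. We only use the definition by characters.

For $\ell_1$ one can take $\chi(x)=e^{-\|x\|_1}$. For a closed abelian subgroup of $U(\ell_2)$ one can take $\chi(g)=\exp(-\sum_i2^{-i}\|ge_i-e_i\|^2)$, where $(e_i)$ is an orthonormal basis.

\subsection{Proper cocycles}
Let $F_2=\langle a,b\rangle$ act freely and in a Borel way on a standard Borel space $X$. An \textbf{edge} is a pair $(s,x)\in\{a,b\}\times X$, thought of as joining $x$ to $sx$. For $\gamma\in F_2$, the path from $x$ to $\gamma x$ consists of $|\gamma|$ distinct edges.

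An edge lies on a common path of length at most $n$ with fewer than $3^n$ other edges. So by \cite{KST} there is a Borel coloring of the edges with $3^n$ colors which is injective on every such path.

Every Borel labeling of the edges by elements of $G$ extends uniquely to a Borel cocycle $c:F_2\times X\to G$, meaning that $c(\gamma\delta,x)=c(\gamma,\delta x)c(\delta,x)$. Here $c(\gamma,x)$ is the product of the labels along the path from $x$ to $\gamma x$, with a label inverted when its edge is crossed backwards. Call $c$ \textbf{proper} if there is a neighborhood $W$ of the identity such that, for each $x$, only finitely many $\gamma$ satisfy $c(\gamma,x)\in W$.

\begin{lemma}\label{lem:proper}
If a free Borel action of $F_2$ has a proper Borel cocycle into $G$, then $G$ classifies its orbit equivalence relation.
\end{lemma}

\begin{proof}
Give $X$ a compatible Polish topology and put
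\[ f(x)=\{(c(\gamma,x),\gamma x)\mid \gamma\in F_2\}\subseteq G\times X. \]
Choose a neighborhood $W'$ with $W'W'\subseteq W$. If $c(\gamma,x)$ and $c(\gamma_0,x)$ both lie in $W'g$, then $c(\gamma\gamma_0^{-1},\gamma_0x)\in W$. Hence $f(x)$ has finitely many points in each set $W'g\times X$, and so it is closed. The map $f$ is Borel into the Effros space $\mathcal F(G\times X)$.

Let $G$ act on this space by $g\cdot C=\{(hg^{-1},y)\mid (h,y)\in C\}$. The action is Borel, so it is continuous for some compatible Polish topology \cite[Theorem 5.2.1]{BK}. We have $f(\delta x)=c(\delta,x)\cdot f(x)$. Conversely, every translate of $f(x)$ projects onto the orbit of $x$. Thus $f$ is a reduction.
\end{proof}

\section{Reversible walks}\label{sec:walks}

In this section $G$ is an arbitrary Polish group. We characterize the groups which classify a CBER that is not measure-hyperfinite by means of random walks whose steps are driven by a Markov chain.

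\begin{definition}
A \textbf{reversible walk} on $G$ is a standard Borel space $X$ together with a Borel probability measure $M$ on $X\times G\times X$ which is invariant under $(x,g,y)\mapsto(y,g^{-1},x)$.
\end{definition}

Write $M=\nu(dx)P(x,dg\,dy)$. To run the walk, choose $x_0$ according to $\nu$, choose $(g_i,x_i)$ according to $P(x_{i-1},\cdot)$ for $i\geq 1$, and put $D_n=g_n\cdots g_1$. The walk \textbf{escapes} if there are a neighborhood $V$ of the identity and $\rho<1$ such that
\[ \Prob(D_{2n}\in V)\le\rho^{2n}\quad\text{for all large } n. \]
When $X$ is a point this is an ordinary symmetric random walk. Thus $G$ has the Kesten property exactly when no ordinary symmetric random walk escapes.

The following contains Theorem \ref{thm:free}.

\begin{theorem}\label{thm:walks}
For a Polish group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ classifies a CBER which is not measure-hyperfinite.
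\item Some reversible walk on $G$ escapes.
\item $G$ classifies the orbit equivalence relation of a free Borel action of $F_2$ with an invariant probability measure.
\end{enumerate}
\end{theorem}

\subsection{Two lemmas}

\begin{lemma}\label{lem:lacunary}
Suppose $G$ classifies a CBER $E$ on $X$ by means of a Polish $G$-space $Y$. Then $X$ is a countable union of Borel sets $B$ with the following property. There are a Borel reduction $f$ of $E$ to the orbit equivalence relation of $Y$, and a neighborhood $V$ of the identity, such that $f(x')\notin V\cdot f(x)$ for all distinct $x,x'\in B$.
\end{lemma}

\begin{proof}
Let $f_0$ be a Borel reduction. The set $\{(y,x)\mid y\in G\cdot f_0(x)\}$ is analytic, and its section over each $y$ is countable. By \cite[35.13 and 18.10]{Kechris95}, it is covered by the graphs of countably many Borel functions $\varphi_k:Y\to X$.

For $k\in\omega$, $h$ in a countable dense subset of $G$, and $V$ in a countable neighborhood basis, put $f=h\cdot f_0$ and
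\[ B=\{x\mid \varphi_k(g\cdot f(x))=x \text{ for comeager many } g\in V\}. \]
This set is Borel. For each $x$, the Borel sets $\{g\mid\varphi_k(g\cdot f_0(x))=x\}$ cover $G$, so one of them is comeager in some $Vh$. Hence the sets $B$ cover $X$.

Suppose $x,x'\in B$ and $f(x')=v\cdot f(x)$ with $v\in V$. For a generic $g$ in the nonempty open set $V\cap Vv^{-1}$ we get $x'=\varphi_k(g\cdot f(x'))=\varphi_k(gv\cdot f(x))=x$.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose a CBER $E$ is not measure-hyperfinite. Then there are a Borel probability measure $\nu$, a $\nu$-reversible Borel Markov kernel $p$ with $p(x,\cdot)$ supported on $[x]_E$, and $\rho<1$, such that $p^n(x,x)\le\rho^n$ for every $n$ and $\nu$-almost every $x$.
\end{lemma}

\begin{proof}
Fix a quasi-invariant probability measure $\nu$ such that $E$ is not hyperfinite on any conull set. The Radon--Nikodym cocycle gives weights $w$ on almost every class, defined up to a scalar.

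By Feldman--Moore, almost everywhere $E$ is generated by an increasing sequence of Borel graphs $\cG_d$, where $\cG_d$ has degree at most $d$ and $w(y)/w(x)\le d$ along its edges. Fix $d$ such that the connectedness relation of $\cG=\cG_d$ is not hyperfinite on any conull set. For $S\subseteq A$, let $\partial_AS$ be the set of points of $A\setminus S$ adjacent to $S$.

We claim that there are $\epsilon>0$ and a Borel set $A$ of positive measure such that
\begin{equation}\label{eq:iso}
w(\partial_AS)\ge\epsilon\, w(S)
\end{equation}
for every finite $S\subseteq A$ contained in one class.

Suppose not, and fix $\epsilon>0$. For any Borel $A$ of positive measure, the sets $S$ violating \eqref{eq:iso} have non-null union, since otherwise we could remove the saturation of that union from $A$. These sets have a Borel coloring with countably many colors such that, within a color, the sets $S\cup\partial_AS$ are disjoint \cite[Lemma 7.3]{KM}. Some color therefore gives a Borel set $B\subseteq A$ of positive measure on which $\cG$ has finite components, with $\nu(\partial_AB)\le\epsilon\,\nu(B)$.

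Remove $B\cup\partial_AB$ from $A$ and repeat, starting from the whole space. After countably many steps only a null set remains. The union $Z_\epsilon$ of the sets $B$ has measure at least $1-\epsilon$, and $\cG$ has finite components on it. By Borel--Cantelli, the restrictions of $\cG$ to the sets $\bigcap_{n\ge m}Z_{2^{-n}}$ witness hyperfiniteness on a conull set. This contradiction proves the claim.

For adjacent $x,y\in A$ put
\[ p(x,y)=\frac1{2d}\min\Big\{1,\frac{w(y)}{w(x)}\Big\}, \]
and let $p(x,x)\ge1/2$ be the remaining mass. Since $w(x)p(x,y)$ is symmetric, $p$ is reversible for the normalized restriction of $\nu$ to $A$. By \eqref{eq:iso}, every finite $S\subseteq A$ in one class satisfies
\[ \sum_{x\in S,\ y\notin S}w(x)p(x,y)\ \ge\ \frac{w(\partial_AS)}{2d^2}\ \ge\ \Phi\, w(S),\qquad\text{where }\Phi=\frac{\epsilon}{2d^2}. \]
By Cheeger's inequality \cite[Theorem 6.7]{LP}, the norm of $p$ on $\ell^2([x]_E\cap A,w)$ is at most $\rho=1-\Phi^2/2$. In particular $p^n(x,x)\le\rho^n$.
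\end{proof}

\subsection{Proof of Theorem \ref{thm:walks}}
The implication (3)$\Rightarrow$(1) is Fact \ref{fact:jkl}.

For (1)$\Rightarrow$(2), suppose $G$ classifies a CBER $E$ which is not measure-hyperfinite. Then the restriction of $E$ to one of the sets $B$ of Lemma \ref{lem:lacunary} is not measure-hyperfinite. Fix the corresponding $f$ and $V$, and apply Lemma \ref{lem:gap} to this restriction to get $\nu$, $p$ and $\rho$.

By Jankov--von Neumann uniformization, there is a universally measurable choice of $\ell(x,y)\in G$ with $\ell(x,y)\cdot f(x)=f(y)$, for equivalent $x,y\in B$. Using a Borel linear order, we may arrange that $\ell(x,x)=1$ and $\ell(y,x)=\ell(x,y)^{-1}$.

Let $M$ be the law of $(x,\ell(x,y),y)$, where $x$ has law $\nu$ and $y$ has law $p(x,\cdot)$. This is a reversible walk, and almost surely $D_n\cdot f(x_0)=f(x_n)$. So $D_n\in V$ implies $x_n=x_0$, which has probability at most $\rho^n$.

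For (2)$\Rightarrow$(3), take an escaping walk and choose $k$ so large that $\Prob(D_{2kn}\in V)\le4^{-n}$ for all $n\ge1$. The law $M'$ of $(x_0,D_{2k},x_{2k})$ is again a reversible walk. Let $P'$ be its kernel.

Run this walk along the Cayley tree of $F_2$, whose directed edges go from $\gamma$ to $s\gamma$ for $s\in\{a^{\pm1},b^{\pm1}\}$. That is, choose $x_1$ according to $\nu$ at the identity. For each edge from $\gamma$ to $s\gamma$ pointing away from the identity, choose $(g,x_{s\gamma})$ according to $P'(x_\gamma,\cdot)$, independently given $x_\gamma$. Label that edge by $z(s,\gamma)=g$, and its reverse by $g^{-1}$.

By the symmetry of $M'$, moving the starting vertex across an edge does not change the law of the labeling $z$. Hence this law is invariant under the action $(\delta z)(s,\gamma)=z(s,\gamma\delta)$ of $F_2$. Taking the product with a Bernoulli shift, we may assume that the action is free on a conull set.

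Let $c$ be the cocycle with $c(s,z)=z(s,1)$. Then $c(\gamma,z)$ has the law of $D_{2k|\gamma|}$, so
\[ \sum_{\gamma\neq1}\Prob(c(\gamma,z)\in V)\le\sum_{n\ge1}4\cdot3^{n-1}\cdot4^{-n}<\infty. \]
By Borel--Cantelli, $c$ is proper on an invariant conull Borel set. Now apply Lemma \ref{lem:proper}. \qed

\section{The Kesten property}\label{sec:kesten}

\subsection{Groups of finite type}
To deduce Theorem \ref{thm:kesten} we must replace an escaping reversible walk by one with independent steps. The next lemma shows that, as seen by characters, making the steps independent can only move the walk further from the identity.

\begin{lemma}\label{lem:compare}
Let $M$ be a reversible walk on a Polish group $G$, and let $\mu$ be the law of its first step $g_1$. Then $\mu$ is symmetric, and for every real-valued character $\chi$ of $G$ and every $n\ge 1$,
\[ \int\chi\,d\mu^{*2n}\ \le\ \Exp\,\chi(D_{2n}). \]
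\end{lemma}

\begin{proof}
The symmetry of $\mu$ follows from that of $M$.

Let $H$ be the Hilbert space obtained from the group algebra of $G$ and the form $\langle g,h\rangle=\chi(h^{-1}g)$, and let $v\in H$ correspond to the identity. Let $\pi(g)$ be left multiplication by $g$, and let $\pi'(g)$ be right multiplication by $g^{-1}$. Since $\chi$ is a character, $\pi$ and $\pi'$ are commuting continuous unitary representations. They satisfy
\[ \pi(g)^{-1}v=\pi'(g)v\qquad\text{and}\qquad\langle\pi'(g)v,v\rangle=\chi(g). \]

Define two operators on $L^2(X,\nu;H)$ by
\[ (AF)(x)=\int\pi(g)^{-1}F(y)\,P(x,dg\,dy),\qquad (BF)(x)=\int\pi'(g)F(x)\,d\mu(g). \]
Both are contractions. The symmetry of $M$ makes $A$ self-adjoint, and the symmetry of $\mu$ makes $B$ self-adjoint. They commute because $\pi$ and $\pi'$ do. Regarding $v$ as a constant function, we have
\[ \langle A^{2n}v,v\rangle=\Exp\,\chi(D_{2n}),\qquad\langle B^{2n}v,v\rangle=\int\chi\,d\mu^{*2n}. \]

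By convexity, $s^{2n}\ge t^{2n}+2n\,t^{2n-1}(s-t)$ for all reals $s,t$. The same inequality therefore holds for the commuting self-adjoint operators $A$ and $B$, which gives
\[ \langle A^{2n}v,v\rangle\ \ge\ \langle B^{2n}v,v\rangle+2n\,\langle(A-B)v,\,B^{2n-1}v\rangle. \]
The function $B^{2n-1}v$ is constant. The function $(A-B)v$ has mean zero, since the mean of $Av$ is $\int\pi(g)^{-1}v\,d\mu=\int\pi'(g)v\,d\mu=Bv$. So the last term vanishes.
\end{proof}

One character cannot detect exponentially small probabilities, since it need not vanish outside a given neighborhood. We therefore use a different character at each time.

\begin{proof}[Proof of Theorem \ref{thm:kesten}]
If $G$ does not have the Kesten property, then an ordinary symmetric random walk escapes. By Theorem \ref{thm:walks}, $G$ classifies a CBER which is not measure-hyperfinite.

Conversely, suppose $G$ classifies such a CBER. By Theorem \ref{thm:walks}, some reversible walk escapes, say for $V$ and $\rho$. Let $\mu$ be the law of its first step, and let $\chi$ witness that $G$ is of finite type. Choose $\beta<1$ such that $\rho^2\le\beta$ and $\chi\le\beta$ outside $V$. Choose $\beta'\in(\beta,1)$ and put $V'=\{\chi>\beta'\}$.

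Applying Lemma \ref{lem:compare} to the character $\chi^n$, we get for all large $n$
\[ (\beta')^n\,\mu^{*2n}(V')\ \le\ \int\chi^n\,d\mu^{*2n}\ \le\ \Exp\,\chi^n(D_{2n})\ \le\ \Prob(D_{2n}\in V)+\beta^n\ \le\ 2\beta^n. \]
Thus $\mu$ and $V'$ violate the Kesten property.
\end{proof}

\subsection{Abelian groups}
Now let $G$ be any abelian Polish group, with a compatible complete invariant metric. For a neighborhood $W$ of $0$ and a Borel probability measure $\mu$, put
\[ Q_W(\mu)=\sup_{g\in G}\mu(g+W). \]
Note that $Q_W(\mu*\lambda)\le Q_W(\mu)$ for every probability measure $\lambda$. We write $\check\mu$ for the image of $\mu$ under $g\mapsto-g$.

We first show that an escaping walk can be made to take arbitrarily small steps, without losing either the neighborhood or the rate.

\begin{lemma}\label{lem:small}
Suppose $G$ does not have the Kesten property. Then there is a neighborhood $W$ of $0$ with the following property. For every neighborhood $U$ of $0$ and every $\eta>0$, there is a symmetric Borel probability measure $\lambda$ such that $\lambda(U)\ge1-\eta$ and $Q_W(\lambda^{*n})\le4^{-n}$ for all large $n$.
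\end{lemma}

\begin{proof}
Fix a symmetric $\mu$, a neighborhood $V$ and $\rho<1$ with $\mu^{*2n}(V)\le\rho^{2n}$ for large $n$. Choose $W$ with $W+W\subseteq V$. Comparing two independent samples gives $Q_W(\mu^{*n})^2\le\mu^{*2n}(V)$, so $Q_W(\mu^{*n})\le\rho^n$ for large $n$. Fix $k$ with $\rho^k\le1/5$.

Given $U$ and $\eta$, choose a neighborhood $U'$ whose $k$-fold sumset lies in $U$. Partition $G$ into Borel sets $C_0,\dots,C_m$ such that $\mu(C_0)\le\eta/k$ and $C_i-C_i\subseteq U'$ for $i\ge1$. Ignoring null cells, let $\mu_i$ be $\mu$ conditioned on $C_i$, and put
\[ \lambda_0=\sum_i\mu(C_i)\,\mu_i*\check\mu_i. \]
This measure is symmetric, and $\lambda_0(U')\ge1-\eta/k$.

For $t=(t_0,\dots,t_m)$ with sum $n$, let $p_t$ be the probability that exactly $t_i$ of $n$ independent samples of $\mu$ fall in $C_i$ for each $i$. Let $\mu_t=\mu_0^{*t_0}*\dots*\mu_m^{*t_m}$. Since $G$ is abelian,
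\[ \mu^{*n}=\sum_tp_t\,\mu_t\qquad\text{and}\qquad\lambda_0^{*n}=\sum_tp_t\,\mu_t*\check\mu_t. \]
The first identity gives $p_tQ_W(\mu_t)\le Q_W(\mu^{*n})$ for each $t$. The second then gives
\[ Q_W(\lambda_0^{*n})\le\sum_tp_t\,Q_W(\mu_t)\le(n+1)^{m+1}Q_W(\mu^{*n}). \]
So $\lambda=\lambda_0^{*k}$ satisfies $\lambda(U)\ge1-\eta$, and $Q_W(\lambda^{*n})\le(kn+1)^{m+1}5^{-n}\le4^{-n}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:treeable}]
By Fact \ref{fact:jkl}, and by pushing the measure forward along the reduction, it suffices to treat a free Borel action of $F_2$ on a standard Borel space $X$ with a Borel probability measure $\nu$.

Take $W$ from Lemma \ref{lem:small}. For each $j\in\omega$ choose a symmetric $\lambda_j$ giving measure at least $1-2^{-j}$ to the ball of radius $2^{-j}$ about $0$, and choose $n_0<n_1<\cdots$, so that
\[ Q_W(\lambda_j^{*n})\le4^{-n}\quad\text{for all } n\ge n_j. \]
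Let $\kappa_j$ be a finite Borel coloring of the edges which is injective on paths of length at most $n_{j+1}$. Choose independent random elements $\xi_{j,i}\in G$, one for each $j$ and each color $i$ of $\kappa_j$, where $\xi_{j,i}$ has law $\lambda_j$. Label an edge $e$ by
\[ \ell_\xi(e)=\sum_j\xi_{j,\kappa_j(e)}. \]
For each fixed $e$ this series converges almost surely, by Borel--Cantelli. Let $c_\xi$ be the resulting cocycle, defined on those orbits where all the series converge.

Fix $x\in X$ and $\gamma\in F_2$ of length $n$, where $n_j\le n<n_{j+1}$. The $n$ edges from $x$ to $\gamma x$ have distinct $\kappa_j$-colors, and $\lambda_j$ is symmetric. So the total contribution of the $j$th terms to $c_\xi(\gamma,x)$ has law $\lambda_j^{*n}$, and it is independent of the other terms. Hence
\[ \Prob(c_\xi(\gamma,x)\in W)\le4^{-n}. \]
These bounds are summable over $\gamma$.

It follows that for every $x$, almost every $\xi$ has the following property: $c_\xi$ is defined on the orbit of $x$, and each $x'$ in that orbit has only finitely many $\gamma$ with $c_\xi(\gamma,x')\in W$. The property is Borel in $(\xi,x)$ and invariant in $x$. By Fubini's theorem, some $\xi$ has it for all $x$ in an invariant $\nu$-conull Borel set. On this set $c_\xi$ is proper, and Lemma \ref{lem:proper} applies.
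\end{proof}

\section{Sequence spaces}\label{sec:sequence}

Given weights $1\le q_{0,i}\le q_{1,i}\le\cdots$ for $i\ge1$, let $\Lambda(q)$ be the Fr\'echet space of real sequences $x$ for which all the norms
\[ \|x\|_k=\Big(\sum_iq_{k,i}^2\,x_i^2\Big)^{1/2} \]
are finite. It is of finite type, as witnessed by $\sum_k2^{-k-1}\exp(-\|x\|_k^2)$. The space $\Lambda_\alpha$ is the case $q_{k,i}=e^{k\alpha_i}$.

\begin{lemma}\label{lem:kothe}
Suppose that for every $k$ there are $k'>k$ and a sequence of pairs $(m,n)$, with $n\to\infty$, along which
\[ \frac{m\log n}{n}\to0\qquad\text{and}\qquad n\cdot\sup_{i>m}\Big(\frac{q_{k,i}}{q_{k',i}}\Big)^2\to0. \]
Then $\Lambda(q)$ has the Kesten property.
\end{lemma}

\begin{proof}
Let $\mu$ be symmetric, let $V$ contain $\{\|x\|_k\le4\epsilon\}$, and let $0<\eta<1$. Choose $R$ such that $\{\|x\|_{k'}\le R\}$ has measure at least $1-\eta$, and let $\mu_0$ be $\mu$ conditioned on this set. Then $\mu_0$ is symmetric and $\mu^{*2n}(V)\ge(1-\eta)^{2n}\mu_0^{*2n}(V)$.

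For a pair $(m,n)$ from the sequence, write a sum of $n$ independent samples of $\mu_0$ as $S'+S''$, where $S'$ consists of the first $m$ coordinates. The samples have mean zero, so
\[ \Exp\|S''\|_k^2\le nR^2\sup_{i>m}(q_{k,i}/q_{k',i})^2\to0. \]
Thus eventually $\|S''\|_k\le\epsilon$ with probability at least $1/2$.

The vector $S'$ lies in an $m$-dimensional ball of radius $nR$ for $\|\cdot\|_k$, which is covered by $N\le(1+2nR/\epsilon)^m$ balls of radius $\epsilon$. So some ball of radius $2\epsilon$ contains $S'+S''$ with probability at least $1/(2N)$. Comparing two independent copies gives $\mu_0^{*2n}(V)\ge1/(4N^2)$. Since $\log N=o(n)$, we get $\limsup\mu^{*2n}(V)^{1/2n}\ge1-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Suppose first that $\alpha_i/\log i$ does not tend to $0$. Then for some $\delta>0$ there are infinitely many $m$ with $\alpha_m\ge\delta\log m$. Lemma \ref{lem:kothe} applies with these $m$, with $n=m^2$, and with $k'\ge k+2/\delta$. Now use Theorem \ref{thm:kesten}.

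Suppose instead that $\alpha_i/\log i\to0$. By Fact \ref{fact:jkl} and Lemma \ref{lem:proper}, it suffices to find a proper cocycle for an arbitrary free Borel action of $F_2$. For $j\in\omega$, let $\kappa_j$ be a Borel coloring of the edges with $3^{2^{j+1}}$ colors which is injective on paths of length at most $2^{j+1}$. Put $d_j=4^{j+6}$.

We claim that there are unit vectors $u_{j,i}\in\R^{d_j}$, one for each color $i$, such that every signed sum of $n$ distinct ones, with $2^j\le n<2^{j+1}$, has squared Euclidean norm at least $n/32$.

To see this, choose their coordinates independently and uniformly from $\{\pm d_j^{-1/2}\}$, and fix one signed sum. By the Paley--Zygmund inequality, each of its coordinates has square at least $n/(4d_j)$ with probability at least $3/16$. By Hoeffding's inequality, at least $d_j/8$ coordinates do so, except with probability at most $e^{-d_j/128}=e^{-32\cdot4^j}$. There are at most $9^{4^{j+1}}<e^{9\cdot4^j}$ signed sums to consider, so the claim follows by a union bound.

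Identify $\R^{d_j}$ with the coordinates in $(d_j,2d_j]$. These intervals are disjoint. Label an edge $e$ by
\[ \ell(e)=\sum_j2^{-j/2}u_{j,\kappa_j(e)}. \]
Since $\alpha_{2d_j}=o(j)$, we have $\sum_j2^{-j}e^{2k\alpha_{2d_j}}<\infty$ for every $k$. So $\ell$ is a Borel map into $\Lambda_\alpha$.

If $2^j\le|\gamma|<2^{j+1}$, then the coordinates in $(d_j,2d_j]$ already give $\|c(\gamma,x)\|_0^2\ge1/32$ for the resulting cocycle $c$. Thus $c$ is proper.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
Let $m_0=1$ and $m_{j+1}=2^{m_j}$, and let $J_j=[m_j,m_{j+1})$. Put $\alpha_1=0$, and put $\alpha_i=\log m_{j-1}$ for $i\in J_j$ and $j\ge1$. Then $\alpha_i/\log i\to0$, so $\Lambda_\alpha$ classifies every treeable CBER.

Let $\alpha^0$ and $\alpha^1$ be the subsequences of $\alpha$ on the blocks $J_j$ with $j$ even and $j$ odd, respectively. Then $\Lambda_\alpha\cong\Lambda_{\alpha^0}\times\Lambda_{\alpha^1}$. In the subsequence containing it, the first term of $J_j$ has index at most $m_{j-1}$ and value $\log m_{j-1}$. So both factors fall under the second case of Theorem \ref{thm:power}.
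\end{proof}

\section{Final remarks and further questions}

The Kesten property cannot be replaced by subexponential growth of the sumsets of compact sets. Choose integers $r_j$ with $r_0\ge3$ and $\log r_{j+1}\ge r_j^3$, and let $k(j)$ take every value in $\omega$ infinitely often. Divide the coordinates into consecutive blocks, the $j$th of size $r_{j+1}^3$. On the $j$th block put
\[ q_{k,i}=\begin{cases}(\log r_j)^k&\text{if } k\le k(j),\\ r_j^2(\log r_j)^k&\text{if } k>k(j).\end{cases} \]
Lemma \ref{lem:kothe} applies with $k'=k+1$, using those $j$ with $k(j)=k$, where $n=r_j^4$ and $m\le 2r_j^3$ is the number of coordinates before the $j$th block. So $\Lambda(q)$ classifies only measure-hyperfinite CBERs.

On the other hand, let $K$ be the compact set of those $x$ whose $j$th block has Euclidean norm at most $r_j^{-5/2}$ for every $j$. If $r_j^{5/2}\le n<r_{j+1}^{5/2}$, then the $n$-fold sumset of $K$ contains the unit ball of the $j$th block. Covering it takes at least $2^{n^{6/5}}$ translates of $\{\|x\|_0\le1/2\}$. So the sumsets of $K$ grow faster than exponentially at every large scale.

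The finite type hypothesis was used only to pass from reversible walks to independent steps. We do not know whether it is needed for abelian groups. By Theorem \ref{thm:walks}, this amounts to the following.

\begin{question}
If some reversible walk on an abelian Polish group escapes, must the group fail to have the Kesten property?
\end{question}

In Theorem \ref{thm:power} the return probabilities are small enough for a union bound over all color patterns, which is why no null set appears there. A merely exponential bound does not allow this.

\begin{question}
Does an abelian Polish group without the Kesten property classify every treeable CBER, without discarding a null set? Does it classify every CBER almost everywhere?
\end{question}

\end{document}
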